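\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\new}[1]{{\em #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\rmaxb}{\overline{\R}_{\max}}
\newcommand{\ldual}[1]{{}^-#1}
\newcommand{\rdual}[1]{#1^-}
\newcommand{\br}[2]{\langle#1\mid #2\rangle}
\newcommand{\set}[2]{\{#1\mid\,#2\}}
\newcommand{\lres}{\backslash}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\title{Biconjugation and Separation in Idempotent Semimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the geometric Hahn-Banach theorem of Cohen,
Gaubert and Quadrat for complete idempotent semimodules, with the same
hypotheses and the same explicit separating pair. The proof has one
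lemma: over a reflexive semiring, the bracket does not distinguish a
vector from its biconjugate. Applied to the first argument of the
bracket, after restriction to a subsemimodule, the lemma gives the
separating equation. Applied to the second argument, it gives the
closedness of vectors. We also use it to treat pairs which do not
separate points, and to recover the representation of linear forms and
the duality between row and column spaces.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the separation of a point from a
subsemimodule, when the addition of the scalars is idempotent.

The example to keep in mind is the semiring
$\rmaxb=(\R\cup\{\pm\infty\},\max,+)$, with the bracket
$\br{y}{x}=\max_i(y_i+x_i)$ between rows and columns. As there is no
subtraction, a hyperplane is described by two linear forms, as the set
where they agree. Separation theorems in this setting go back to
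Zimmermann~\cite{Z77} and to Samborski\u{\i} and Shpiz~\cite{SS92}.
The extension of linear forms was studied by Litvinov, Maslov and
Shpiz~\cite{LMS01}.

Cohen, Gaubert and Quadrat~\cite{CGQ04} proved a general
\new{geometric Hahn-Banach theorem}, which is the main result of their
paper. It concerns complete semimodules $Y$ and $X$, paired over a
possibly noncommutative semiring $\sK$, a complete subsemimodule
$V\subset X$, and a point $x\notin V$. It states that the conjugates
$y=\ldual{x}$ and $z=\ldual{P_V(x)}$ of $x$ and of its projection on
$V$ satisfy
\[
\br{y}{v}=\br{z}{v}\quad\text{for all }v\in V,
\qquad \br{y}{x}\neq\br{z}{x}\enspace.
\]
There are two versions. In \cite[Th.~34]{CGQ04}, $\sK$ is left
reflexive, and $x$ and the elements of $V$ are closed. In
\cite[Cor.~35]{CGQ04}, $\sK$ is reflexive and $Y$ separates $X$.
(All these terms are defined in \S\ref{sec-prelim}.)

We prove both versions from the definitions (Theorem~\ref{t-hb}
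below). The observation behind the proof is that \emph{$z$ is the
biconjugate of $y$ for the restricted pair $(Y,V)$}. It is therefore
enough to know that biconjugation does not change the values of a
bracket, however degenerate this bracket is. This is
Lemma~\ref{l-bi}, a computation of three lines. The same lemma, with
left and right exchanged, reduces the second version to the first.

The proof in \cite{CGQ04} takes a longer route. A projector formula
and a dual characterization of the projector (Th.~5 and Prop.~6 there)
lead to a nonlinear ``universal'' separation theorem (Th.~8), which is
then translated in terms of the bracket (Prop.~27). For the second
version, one constructs the opposite semimodule (\S2.3), shows that the
closed elements form a complete subsemimodule of it (Props.~25
and~28), and applies a dual separation theorem (Th.~13) to this
subsemimodule, to conclude that all elements are closed (Prop.~32).
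Gaubert and Katz~\cite{GK09} rely on the same apparatus to separate
congruences and polar cones. Here, Lemma~\ref{l-bi} takes the place of
these eight statements. We need no opposite semimodule, no residuation
of the action of scalars, no formula for the projector, and no
preliminary separation theorem.

The closest earlier argument is due to Hollings and
Kambites~\cite[\S4]{HK12}, who separate a vector from the row space of
a finite tropical matrix by means of the duality between row and column
spaces. Wilding, Johnson and Kambites~\cite[\S6]{WJK13} extended this
separation property to finite matrices over semirings with a suitable
involution. For the bracket defined by a matrix, Lemma~\ref{l-bi} is
the known identity which underlies that duality, a form of the rule
$f\circ f^\sharp\circ f=f$ of residuation theory~\cite{BJ72}. The
definitions and the separating pair come from \cite{CGQ04}, and so does
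the use of homogeneity to pass between conjugates of vectors and
conjugates of scalars (Prop.~27 there). What we add is a direct proof
of the identity for an arbitrary pair, and the remark that the
separating equation and the closedness of vectors are two instances of
it.

The whole proof is contained in \S\ref{sec-prelim} and
\S\S\ref{sec-bi}--\ref{sec-hb}. Section~\ref{sec-further} contains
complements, including the universal separation theorem, on which the
proof does not depend.

\section{Preliminaries}\label{sec-prelim}
\subsection{Complete Semimodules and Projectors}
We keep the terminology of \cite{CGQ04}. A map $f:S\to T$ between
complete lattices is \new{continuous} if it preserves all suprema,
including the empty one. Such a map is monotone, and for each $t\in T$,
the set $\set{s}{f(s)\leq t}$ contains its supremum. All the greatest
elements introduced below exist for this reason.

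A \new{complete idempotent semiring} $\sK$ is a complete lattice with
an associative product which has a unit $e$ and is continuous in each
variable. A \new{complete right semimodule} is a complete lattice $X$
with an action $X\times\sK\to X$, continuous in each variable, such
that $(x\lambda)\mu=x(\lambda\mu)$ and $xe=x$. In both cases, the
addition is the supremum. Left semimodules are defined symmetrically.

A \new{complete subsemimodule} of $X$ is a subset $V$ stable under
arbitrary suprema and under the action. It is a complete semimodule in
its own right. The \new{projection} $P_V(x)$ of $x\in X$ is the
greatest $v\in V$ such that $v\leq x$.

\subsection{Predual Pairs and Conjugates}
A \new{predual pair} $(Y,X)$ consists of a complete left semimodule
$Y$, a complete right semimodule $X$, and a bracket $Y\times X\to\sK$,
continuous in each variable, such that
$\br{\mu y}{x\lambda}=\mu\br{y}{x}\lambda$. The semimodule $Y$
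\new{separates} $X$ if every $x\in X$ is determined by the map
$y\mapsto\br{y}{x}$.

Fix $\varphi\in\sK$. The \new{conjugate} $\ldual{x}$ of $x\in X$ is the
greatest $y\in Y$ such that $\br{y}{x}\leq\varphi$, and the conjugate
$\rdual{y}$ of $y\in Y$ is the greatest $x\in X$ satisfying the same
inequality. Thus,
\begin{equation}\label{e-conj}
x\leq\rdual{y}\iff\br{y}{x}\leq\varphi\iff y\leq\ldual{x}\enspace.
\end{equation}
We denote the \new{biconjugates} by
\[
\bar x=\rdual{(\ldual{x})}\enspace,\qquad
\bar y=\ldual{(\rdual{y})}\enspace.
\]
By~\eqref{e-conj}, $x\leq\bar x$ and $y\leq\bar y$.

An element $x\in X$ is \new{closed} if $x=\rdual{y}$ for some $y\in Y$.
In that case $\bar x=x$. Indeed, $y\leq\ldual{x}$, so that
$\br{y}{\bar x}\leq\br{\ldual{x}}{\bar x}\leq\varphi$, and hence
$\bar x\leq\rdual{y}=x$.

\subsection{Reflexive Semirings}
The product makes $(\sK,\sK)$ a predual pair, so every scalar $\alpha$
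has conjugates $\rdual{\alpha}$ and $\ldual{\alpha}$. The semiring
$\sK$, with its element $\varphi$, is \new{left reflexive} if
$\ldual{(\rdual{\alpha})}=\alpha$ for all $\alpha$, \new{right
reflexive} if $\rdual{(\ldual{\alpha})}=\alpha$ for all $\alpha$, and
\new{reflexive} if both conditions hold. For instance, $\rmaxb$ is
reflexive for $\varphi=0$, both conjugates of $\alpha$ being $-\alpha$.

\section{Biconjugation and the Hahn-Banach Theorem}
\subsection{Invariance of the Bracket}\label{sec-bi}
\begin{lem}[Biconjugation]\label{l-bi}
Let $(Y,X)$ be any predual pair, and let $y\in Y$, $x\in X$.
\begin{enumerate}
\item[(i)] If $\sK$ is left reflexive, then
$\br{\bar y}{x}=\br{y}{x}$.
\item[(ii)] If $\sK$ is right reflexive, then
$\br{y}{\bar x}=\br{y}{x}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\alpha=\br{y}{x}$. Since
$\br{y}{x\rdual{\alpha}}=\alpha\rdual{\alpha}\leq\varphi$, we have
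$x\rdual{\alpha}\leq\rdual{y}$. Hence
\[
\br{\bar y}{x}\rdual{\alpha}\leq\br{\bar y}{\rdual{y}}\leq\varphi\;,
\qquad\text{and so}\qquad
\br{\bar y}{x}\leq\ldual{(\rdual{\alpha})}=\alpha\enspace.
\]
The reverse inequality holds because $y\leq\bar y$.

(ii) Symmetrically, $(\ldual{\alpha})y\leq\ldual{x}$, hence
$(\ldual{\alpha})\br{y}{\bar x}\leq\varphi$, and
$\alpha\leq\br{y}{\bar x}\leq\rdual{(\ldual{\alpha})}=\alpha$.
\end{proof}

\subsection{Separation}\label{sec-hb}
Cases (a) and (b) below are respectively Theorem~34 and Corollary~35
of~\cite{CGQ04}.
\begin{thm}[Hahn-Banach Theorem, Geometric Form]\label{t-hb}
Let $(Y,X)$ be a predual pair, $V\subset X$ a complete subsemimodule,
and $x\in X$. Assume that either
\begin{enumerate}
\item[(a)] $\sK$ is left reflexive, and $x$ and all the elements of $V$
are closed; or
\item[(b)] $\sK$ is reflexive, and $Y$ separates $X$.
\end{enumerate}
Then, with $p=P_V(x)$,
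\begin{subequations}
\begin{align}
\br{\ldual{p}}{v}&=\br{\ldual{x}}{v}\quad\text{for all }v\in V\;,
\label{e-on}\\
\br{\ldual{p}}{x}&=\br{\ldual{x}}{x}\iff x\in V\;.\label{e-off}
\end{align}
\end{subequations}
\end{thm}
\begin{proof}
In case (b), Lemma~\ref{l-bi}(ii) gives $u=\bar u$ for all $u\in X$, so
that every element of $X$ is closed. We may thus assume (a).

Restricting the bracket, we obtain a predual pair $(Y,V)$. For this
pair, the conjugate of $y\in Y$ is $P_V(\rdual{y})$, by~\eqref{e-conj},
and the conjugate of $v\in V$ is still $\ldual{v}$. So
Lemma~\ref{l-bi}(i), applied to $(Y,V)$, reads
\begin{equation}\label{e-restr}
\br{\ldual{(P_V(\rdual{y}))}}{v}=\br{y}{v}
\quad\text{for all }y\in Y,\ v\in V\enspace.
\end{equation}
For $y=\ldual{x}$, we have $\rdual{y}=\bar x=x$, and this
is~\eqref{e-on}.

If $\br{\ldual{p}}{x}=\br{\ldual{x}}{x}$, then
$\br{\ldual{p}}{x}\leq\varphi$, so that $x\leq\bar p=p\leq x$, and
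$x\in V$. Conversely, if $x\in V$, then $p=x$. This
proves~\eqref{e-off}.
\end{proof}

\subsection{An Example and a Remark}
\begin{exmp}
Take $\sK=\rmaxb$, $\varphi=0$, $X=Y=\rmaxb^3$, and the data of
\cite[\S3.4]{CGQ04}: $V$ is generated by $(0,0,0)$, $(1,3,0)$ and
$(3,4,0)$, and $x=(-1,0,0)$, so that $p=(-1,0,-1)$. The form
$\ldual{x}=(1,0,0)$ takes the values $1,3,4$ on the generators.
Biconjugation for the pair $(Y,V)$ raises its coefficients as far as is
possible without changing these values, and gives $\ldual{p}=(1,0,1)$.
Meanwhile, the value at $x$ goes up from $0$ to $1$.
\end{exmp}

\begin{rem}
The definition of predual pairs in \cite{CGQ04} also allows the bracket
and $\varphi$ to take their values in a complete bisemimodule $Z$. The
Hahn-Banach theorem of \cite{CGQ04} concerns the case $Z=\sK$, since
reflexivity is applied there to values of the bracket. The above proofs
remain valid word for word for any $Z$, if the reflexivity identities
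are required for all $\alpha\in Z$, the conjugates being those of the
actions $Z\times\sK\to Z$ and $\sK\times Z\to Z$. Some condition on $Z$
is necessary. Over the Boolean semiring, let $X=Y=Z$ be the chain
$\{0,1,2\}$, with $\br{i}{j}=\max(i+j-2,0)$ and $\varphi=0$. Both
conjugations are $j\mapsto 2-j$, so all elements are closed, but
\eqref{e-on} fails for $V=\{0,2\}$, $x=1$ and $v=2$.
\end{rem}

\section{Further Separation and Duality Results}\label{sec-further}
\subsection{Pairs which do not Separate Points}
When $\sK$ is reflexive, the assumptions on the pair can be dropped,
provided that we project $\bar x$ rather than $x$. The two resulting
forms separate $x$ from $V$ as soon as any two elements of $Y$ do.
\begin{thm}[Separation in an Arbitrary Predual Pair]
Let $(Y,X)$ be a predual pair over a reflexive semiring, $V\subset X$ a
complete subsemimodule, $x\in X$, and $q=P_V(\bar x)$. Then $\ldual{q}$
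and $\ldual{x}$ agree on $V$. If they also agree at $x$, then
$\br{y}{x}=\br{y}{q}$ for all $y\in Y$, so that any two elements of $Y$
which agree on $V$ agree at $x$.
\end{thm}
\begin{proof}
The proof of~\eqref{e-restr} uses only left reflexivity, and taking
$y=\ldual{x}$ there gives the first assertion. If $\ldual{q}$ and
$\ldual{x}$ agree at $x$, then $\br{\ldual{q}}{x}\leq\varphi$, that is,
$x\leq\bar q$. Since also $q\leq\bar x$, Lemma~\ref{l-bi}(ii) yields
\[
\br{y}{x}\leq\br{y}{\bar q}=\br{y}{q}\leq\br{y}{\bar x}=\br{y}{x}
\enspace.\qedhere
\]
\end{proof}

\subsection{Universal Separation}
For $u,x\in X$, let $u\lres x$ be the greatest $\lambda\in\sK$ such
that $u\lambda\leq x$. For completeness, we prove the nonlinear theorem
\cite[Th.~8]{CGQ04} which was bypassed above. The argument is in
substance the one used for semifields by Gaubert and
Sergeev~\cite[Th.~6]{GS08}.
\begin{thm}[Universal Separation Theorem]
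Let $\sK$ be any complete idempotent semiring, $V$ a complete
subsemimodule of a complete semimodule $X$, $x\in X$, and $p=P_V(x)$.
Then $v\lres p=v\lres x$ for all $v\in V$, and $x\lres p=x\lres x$ if
and only if $x\in V$.
\end{thm}
\begin{proof}
For $v\in V$ and $\lambda\in\sK$, we have $v\lambda\in V$, so
$v\lambda\leq x$ is equivalent to $v\lambda\leq p$. If
$x\lres p=x\lres x$, then $e\leq x\lres p$, so $x\leq p$, and
$x=p\in V$. Conversely, $x\in V$ implies $p=x$.
\end{proof}

\subsection{Representation of Linear Forms}
Let $X'$ be the set of continuous maps $f:X\to\sK$ such that
$f(x\lambda)=f(x)\lambda$. With the pointwise suprema, the pointwise
left action, and $\br{f}{x}=f(x)$, it forms a predual pair $(X',X)$.
The next statement gathers \cite[Th.~36, Cors.~37, 39, 40]{CGQ04}.
\begin{cor}[Representation and Extension]
Let $\sK$ be reflexive. Then $x\mapsto\ldual{x}$ is a bijection
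$X\to X'$, with inverse $f\mapsto\rdual{f}$, and
$(\ldual{x})(u)=\ldual{(u\lres x)}$. Moreover, $X'$ separates $X$, and
if $V\subset X$ is a complete subsemimodule, every element of $V'$
extends to an element of $X'$.
\end{cor}
\begin{proof}
Set $g_x(u)=\ldual{(u\lres x)}$. Right reflexivity gives
$\rdual{g_x(u)}=u\lres x$, that is,
\begin{equation}\label{e-g}
g_x(u)\lambda\leq\varphi\iff u\lambda\leq x\enspace.
\end{equation}
Let $\alpha$ be either $g_x(\bigvee_i u_i\mu_i)$ or
$\bigvee_i g_x(u_i)\mu_i$, for arbitrary families $u_i\in X$,
$\mu_i\in\sK$. In both cases, by~\eqref{e-g},
$\alpha\lambda\leq\varphi$ means that $u_i\mu_i\lambda\leq x$ for
all~$i$. The two scalars thus have the same conjugate $\rdual{\alpha}$,
and they are equal by left reflexivity. Hence $g_x\in X'$, and
\eqref{e-g} with $\lambda=e$ shows that $\rdual{(g_x)}=x$.

Now Lemma~\ref{l-bi}(i) says that $f=\ldual{(\rdual{f})}$ for all
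$f\in X'$. In particular $g_x=\ldual{x}$, and the two conjugations are
mutually inverse. Two points at which every form takes equal values
have the same conjugate, so they coincide. Finally, by the above
applied to $V$, an element of $V'$ can be written as
$v\mapsto\ldual{(v\lres a)}$ with $a\in V$, and $g_a$ extends it.
\end{proof}

\subsection{Application: Row and Column Spaces}
We end with \cite[Th.~42]{CGQ04}, which is the matrix case of
Lemma~\ref{l-bi}.
\begin{cor}
Let $\sK$ be reflexive and $A\in\sK^{n\times m}$. Then the lattices
$\set{yA}{y\in\sK^{1\times n}}$ and $\set{Ax}{x\in\sK^{m\times 1}}$ are
anti-isomorphic.
\end{cor}
\begin{proof}
Take $\br{y}{x}=yAx$. Then $\rdual{y}$ is an order reversing function
of $yA$, and $\ldual{x}$ is an order reversing function of $Ax$. So the
maps $yA\mapsto A\rdual{y}$ and $Ax\mapsto(\ldual{x})A$ are well
defined and order reversing. They are mutually inverse, because
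Lemma~\ref{l-bi}, evaluated at the unit vectors, gives $\bar yA=yA$ and
$A\bar x=Ax$.
\end{proof}

\end{document}
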